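\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\jj}{\mathbf j}
\newcommand{\ee}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[Fluctuations of critical values]{Fluctuations and extremes of the critical values of random holomorphic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

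\begin{abstract}
Let $L$ be a positive line bundle over a compact K\"ahler manifold of dimension $m$. Feng and Zelditch showed that the expected distribution of the critical values of a random holomorphic section of $L^n$ has a universal limit, common to the spherical and the normalized Gaussian ensembles. We prove that the critical values of an individual section follow this law, simultaneously on all intervals expected to contain at least $n^\ep$ of them. Their linear statistics are asymptotically normal with a universal variance. This variance differs between the two ensembles by an explicit term, and it vanishes only for multiples of the signed count which computes a Chern number. The highest critical values converge to a Poisson process, which gives a Gumbel law for the sup norm.
\end{abstract}

\maketitle

\section{Introduction}

This article describes the critical values of a single random holomorphic section of high degree on a compact K\"ahler manifold. The main theorem of Feng and Zelditch \cite{FZ1} describes their average: for sections drawn from the $L^2$ unit sphere, the expected density of critical values converges pointwise to a universal function, the same as for normalized Gaussian sections. Theorem \ref{MEAN} below makes this convergence uniform, with the sharp rate, and Theorem \ref{LOCAL} removes the expectation. Theorems \ref{GCLT} and \ref{SCLT}, of which the second is our main result, determine the fluctuations in the two ensembles and show that at this order the ensembles are no longer equivalent. Theorem \ref{POISSON} treats the highest critical values.

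The variance and the asymptotic normality of linear statistics of critical values are listed as problems in \cite[\S 1.3]{FZ1}. The introduction of that paper also asks for the exact height of the highest peak of the graph of $|s|$, and records the conjecture that the peaks above a suitable threshold form a Poisson process. We settle these questions in every dimension and for every smooth positively curved metric.

We first fix the notation. Let $(L,h)\to M$ be a positive Hermitian holomorphic line bundle over a compact connected complex manifold of dimension $m$. For a local holomorphic frame $e$ write $|e|_h^2=e^{-\phi}$, and put $\omega=\frac i2\partial\bar\partial\phi$, $dV=\omega^m/m!$ and $V=\Vol(M)$. We write $|s|$ for $|s|_{h^n}$ and give $H^0(M,L^n)$ the norm $\|s\|^2=V^{-1}\int_M|s|^2dV$. Its dimension is
\begin{equation}\label{dn}
d_n=(n/\pi)^m\,V\,(1+O(1/n)).
\end{equation}
If $\{S_j\}$ is an orthonormal basis and the $a_j$ are independent standard complex Gaussians, set
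\[
g_n=d_n^{-1/2}\sum_{j=1}^{d_n}a_jS_j,\qquad r=\|g_n\|,\qquad s_n=g_n/r .
\]
The law of $g_n$ is the \emph{normalized Gaussian ensemble}. The section $s_n$ is independent of $r$ and uniformly distributed on the unit sphere. Its law is the \emph{spherical ensemble}.

A \emph{critical point} of $s$ is a point $z$ with $\nabla s(z)=0$, where $\nabla$ is the Chern connection, and its \emph{value} is $|s(z)|$. In both ensembles, for large $n$, all critical points are almost surely nondegenerate with nonzero value. They are the critical points of $\log|s|^2$, and each has a Morse index $q\in\{m,\dots,2m\}$. Let $N_q(s,I)$ be the number of critical points of index $q$ with value in $I$.

\subsection{Statement of results}

Let $H$ be a random complex symmetric $m\times m$ matrix with density proportional to $\exp(-\frac12\tr HH^*)$. Let $\ind(u,H)$ be $m$ plus the number of singular values of $H$ smaller than $u$. Define
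\begin{equation}\label{Dq}
D_q(u)=2ue^{-u^2}\,\E\Big[\big|\det(HH^*-u^2)\big|\,\mathbf 1_{\{\ind(u,H)=q\}}\Big],\qquad \mu_q(I)=\int_ID_q(u)\,du .
\end{equation}
Up to a normalizing constant, $\sum_qD_q$ is the limit density of \cite{FZ1}. When $m=1$ one finds $D_1=4ue^{-3u^2/2}$ and $D_2=2u(u^2-2+2e^{-u^2/2})e^{-u^2}$.

\begin{thm}\label{MEAN}
In either ensemble, $\E N_q(\cdot,I)=d_n\int_ID_{n,q}(u)\,du$, where
\[
|D_{n,q}(u)-D_q(u)|\le Cn^{-1}ue^{-u^2/3}\qquad\text{for all }u>0 .
\]
\end{thm}

\begin{rem}\label{CHERN}
Counting the zeros of $\nabla s$ with signs gives, almost surely,
\begin{equation}\label{chern}
\sum_q(-1)^{q-m}N_q(s,\R_+)=\int_Mc_m(T^{*1,0}M\otimes L^n).
\end{equation}
By the Riemann--Roch formula the right side equals
\[
m!\,d_n-(1+\tfrac m2)\,n^{m-1}c_1(M)\,c_1(L)^{m-1}+O(n^{m-2}).
\]
So the rate $1/n$ cannot be improved when $c_1(M)\,c_1(L)^{m-1}\neq0$.
\end{rem}

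The same density governs individual sections, down to almost the scale of the spacing between critical values.

\begin{thm}\label{LOCAL}
Let $\ep,p>0$. In either ensemble, outside an event of probability $O(n^{-p})$, the inequality
\[
\big|N_q(\cdot,I)-d_n\mu_q(I)\big|\le n^{\ep}\Big(1+\sqrt{d_n\mu_q(I)}+n^{-1}d_n\mu_q(I)\Big)
\]
holds simultaneously for all $q$ and all intervals $I\subset\R_+$.
\end{thm}

By the Borel--Cantelli lemma, the distribution function of $d_n^{-1}N_q(s_n,\cdot)$ therefore converges to that of $\mu_q$ almost surely and uniformly, with error $O(n^\ep(d_n^{-1/2}+n^{-1}))$. This holds however the different degrees are coupled.

A \emph{test function} is a tuple $\psi=(\psi_m,\dots,\psi_{2m})$ of real left-continuous functions of bounded variation on $\R_+=(0,\infty)$. Its linear statistic is
\[
X_\psi(s)=\sum_{z:\,\nabla s(z)=0}\psi_{q(z)}(|s(z)|),
\]
where $q(z)$ is the index of $z$. The counts $N_q(s,(a,b])$ and the total number of critical points are examples. We write $X_\psi(s,U)$ and $N_q(s,U,I)$ when only critical points in $U$ are counted. The same notation applies to the Gaussian entire function $f_\infty(w)=\sum_\alpha a_\alpha w^\alpha/\sqrt{\alpha!}$ on $\C^m$, with pointwise norm $|f_\infty|e^{-|w|^2/2}$. Let $\B_R\subset\C^m$ be the ball of radius $R$ about $0$. Finally, let $\mathcal W(X)$ be the $1$-Wasserstein distance between the law of $(X-\E X)/\sqrt{\Var X}$ and the standard normal law.

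\begin{thm}\label{GCLT}
For every test function $\psi$ the limit
\[
\sigma_G^2(\psi)=\lim_{R\to\infty}m!\,R^{-2m}\Var X_\psi(f_\infty,\B_R)
\]
exists and is finite, and $d_n^{-1}\Var X_\psi(g_n)\to\sigma_G^2(\psi)$. If $\sigma_G^2(\psi)>0$, then $\mathcal W(X_\psi(g_n))=O(d_n^{-1/2})$.
\end{thm}

For integer valued statistics this rate is optimal, since the standardized variable lives on a lattice of mesh comparable to $d_n^{-1/2}$.

\subsection{Fluctuations in the spherical ensemble}

Fixing the $L^2$ norm is only one constraint on $d_n$ coefficients, but it changes the leading term of the variance. Put
\[
b(\psi)=\frac12\sum_q\int_0^\infty uD_q(u)\,d\psi_q(u).
\]

\begin{thm}\label{SCLT}
Let $\psi$ be a test function.
\begin{enumerate}
\item[(i)] $d_n^{-1}\Var X_\psi(s_n)\to\sigma_S^2(\psi):=\sigma_G^2(\psi)-b(\psi)^2$.
\item[(ii)] $\sigma_S^2(\psi)=0$ if and only if there is a constant $c$ with $\psi_q\equiv(-1)^qc$ for all $q$. The same is true of $\sigma_G^2(\psi)$.
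\item[(iii)] For every other $\psi$ and every $\ep>0$, $\mathcal W(X_\psi(s_n))=O(d_n^{-1/4+\ep})$.
\end{enumerate}
\end{thm}

Both limiting variances depend only on $m$ and $\psi$. Every linear statistic is either a multiple of the Chern number \eqref{chern}, or has Gaussian fluctuations of order exactly $\sqrt{d_n}$. For the number of critical values above a level $u>0$, the spherical variance $\sigma_S^2$ is smaller than $\sigma_G^2$ by $\frac14u^2(\sum_qD_q(u))^2>0$.

At the top of the distribution the two ensembles agree again.

\begin{thm}\label{POISSON}
Let $\ell_n=\log d_n+m\log\log d_n$. The point process
\[
\sum_{z:\,\nabla s_n(z)=0}\delta_{(z,\;|s_n(z)|^2-\ell_n)}
\]
converges in law, for the vague topology on $M\times(-\infty,\infty]$, to the Poisson process of intensity $V^{-1}dV\otimes e^{-t}dt$. For each fixed $t$, with probability tending to $1$, all critical points with $|s_n|^2>\ell_n+t$ are local maxima, and
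\[
\PP\Big(\sup_M|s_n|^2\le\ell_n+t\Big)\longrightarrow\exp(-e^{-t}).
\]
The same statements hold for $g_n$.
\end{thm}

In particular the median of $\sup_M|s_n|^2$ is $\ell_n-\log\log2+o(1)$.

\subsection{Related results and problems}

The expected number of critical points was found by Douglas, Shiffman and Zelditch \cite{DSZ1,DSZ2}, and their scaled pair correlation on Riemann surfaces by Baber \cite{B}. The addendum \cite{FZ3} refines the expected density of \cite{FZ1} on Riemann surfaces, by Morse index and to second order. Theorem \ref{MEAN} is a modest extension of these computations. For the sup norm, Feng and Zelditch \cite{FZ2} proved that the mean and the median are $(1+o(1))\sqrt{m\log n}$, and Sun \cite{Su} computed the expected Euler characteristic of very high excursion sets. Fluctuations of zeros are much better understood; see \cite{G} and the references there.

The closest result on fluctuations of critical points that we know is due to Feldheim, Haimi, Koliander and Romero \cite{FHKR}. For $f_\infty$ in dimension one, they show that the number of critical points in $\B_R$, in total or of either index, has variance between $cR^2$ and $CR^2$. They mention a central limit theorem as an expected application of their method. In that case Theorems \ref{GCLT} and \ref{SCLT}(ii) replace the two bounds by an asymptotic formula.

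For real Gaussian fields which are stationary, or have a stationary scaling limit, central limit theorems for critical points are proved in \cite{ADD,AGLS}; see also \cite{HL}. Aza\"{\i}s, Dalmao and Delmas \cite{ADD} prove nondegeneracy, for isotropic fields and counts above a finite level, by using chaoses of all orders. Our proof of Theorem \ref{SCLT}(ii) also uses all orders. Poisson limits for high maxima of real stationary fields are treated in \cite{P,BH}. These results do not cover the present setting: $|g_n|$ is not Gaussian, holomorphy makes the higher jets of $\nabla g_n$ degenerate, and $s_n$ obeys a global constraint.

Several of our tools are borrowed. The moment bound of \S\ref{BALL} combines a quantitative Bulinskaya lemma, in the manner of Nazarov and Sodin \cite{NS}, with Yomdin's method of polynomial approximation \cite{Y}. Resampling a white noise is used for related functionals in \cite{BMM,HL}. The normal approximation follows Barbour, Karo\'nski and Ruci\'nski \cite{BKR}, and \S\ref{TOP} is a form of the double sum method \cite{P}.

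We do not obtain a closed formula for $\sigma_G^2$, exponential large deviation bounds, or results for non-Gaussian independent coefficients. We do not expect the rate in Theorem \ref{SCLT}(iii) to be optimal.

\section{Background on K\"ahler geometry and Bergman kernels}

Throughout, $n$ is large. Constants $C,c>0$ may depend on $(M,L,h)$, on $\psi$ and on the indicated parameters, but not on $n$, on points of $M$ or on intervals. For random variables, $\|\cdot\|_p$ is the $L^p$ norm.

\subsection{Rescaled coordinates}

Let $\dist_n=\sqrt n\,\dist$ and $dV_n=n^mdV$, and let $B(x,R)$ be the open ball for $\dist_n$. Fix a maximal set $\{x_i\}\subset M$ with mutual distances $\dist_n\ge\frac12$. Its cardinality is comparable to $d_n$, and a ball of radius $R\ge1$ contains $O(R^{2m})$ of its points. The \emph{cells}
\[
M_i=B(x_i,\tfrac12)\setminus\bigcup_{j<i}B(x_j,\tfrac12)
\]
partition $M$.

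At each $x\in M$ choose K\"ahler normal coordinates and a frame in which $\phi(z)=|z|^2+O(|z|^4)$, with bounds uniform in $x$. Let $\chi_x(w)$ be the point with coordinate $w/\sqrt n$. Then $\phi_n(w):=n\phi(w/\sqrt n)=|w|^2+O(1/n)$ in every $C^k$ norm on compact sets. In this chart a section $s$ is a holomorphic function $f(w)$, we have $|s|=|f|e^{-\phi_n/2}$, and the critical points are the zeros of
\begin{equation}\label{F}
F=\partial f-f\,\partial\phi_n .
\end{equation}
We regard $F$ as a map into $\R^{2m}$ and write $dF$ for its real differential.

\subsection{The covariance kernel}

The covariance $K_n(x,y)=\E\,g_n(x)\otimes\overline{g_n(y)}$ is $d_n^{-1}$ times the Bergman kernel. We use two known facts. The first is the near-diagonal expansion \cite{BBS,LS}: if $f$ represents $g_n$ in the chart $\chi_x$, then
\begin{equation}\label{near}
\E f(w)\overline{f(w')}=e^{w\cdot\bar w'}+O(1/n),
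\end{equation}
locally uniformly in $w,w'$ and uniformly in $x$. By Cauchy's estimates it may be differentiated. The second is the off-diagonal bound \cite[Theorem 1]{MM}:
\begin{equation}\label{far}
|K_n(x,y)|\le Ce^{-c\dist_n(x,y)} .
\end{equation}

We also use the Borell--TIS inequality \cite{AT}: if $Z$ is the supremum of a bounded centered real Gaussian process with variances at most $v$, then $\PP(Z>\E Z+t)\le e^{-t^2/2v}$. Together with \eqref{near} and the mean value inequality, it gives
\begin{equation}\label{sup}
\PP\Big(\sup_{B(x,10)}|g_n|>t\Big)\le Ce^{-ct^2}.
\end{equation}

\subsection{Jets}

Let $\mathcal J$ be the space of triples $\xi=(y,\zeta,H)$ with $y\in\C$, $\zeta\in\C^m$ and $H$ a complex symmetric matrix. It has dimension $\kappa=(m+1)(m+2)/2$. We give it the norm $|\xi|^2=|y|^2+|\zeta|^2+\frac12\tr HH^*$ and the corresponding Lebesgue measure, and put $\gamma(\xi)=\pi^{-\kappa}e^{-|\xi|^2}$. Using the chart $\chi_x$, define
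\[
J_xs=(f(0),\partial f(0),\partial^2f(0))\in\mathcal J .
\]
By \eqref{near}, $J_xg_n$ is complex Gaussian with covariance $\Lambda_x=\mathrm{Id}+O(1/n)$. Let $p_x$ be its density.

If $J_xs=(y,\zeta,H)$, then $F(0)=\zeta$ and
\begin{equation}\label{dF}
dF(0)v=Hv-y\bar v .
\end{equation}
A unitary change of coordinates makes $H$ diagonal, with its singular values $\sigma_j$ as entries. Hence $\det dF(0)=\det(HH^*-|y|^2)$. If $\zeta=0$ and $y\ne0$, the quadratic part of $\log|s|^2$ is $\operatorname{Re}(w^THw/y)-|w|^2$. Its eigenvalues are $-1\pm\sigma_j/|y|$. So the Morse index is $q=\ind(|y|,H)$, and $\det dF(0)$ has the sign $(-1)^{q-m}$ used in \eqref{chern}.

\section{Kac--Rice formula and proof of Theorem \ref{MEAN}}

\subsection{Kac--Rice formula}

For a bounded measurable tuple $\psi$ and a function $p$ on $\mathcal J$, put
\begin{gather*}
\Psi(y,H)=\psi_{\ind(|y|,H)}(|y|)\,\big|\det(HH^*-|y|^2)\big|,\\
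\K_\psi[p]=\pi^m\int\Psi(y,H)\,p(y,0,H)\,dy\,dH .
\end{gather*}
Polar coordinates in $y$, and the substitution $(y,H)\to t(y,H)$, give respectively
\begin{equation}\label{scale}
\K_\psi[\gamma]=\sum_q\int\psi_q\,d\mu_q,\qquad \K_\psi[t^{-2\kappa}p(\cdot/t)]=\K_{\psi(t\,\cdot)}[p].
\end{equation}

\begin{lem}\label{KR}
For every Borel set $U\subset M$ and every fixed $\Phi\in H^0(M,L^n)$,
\[
\E X_\psi(g_n+\Phi,U)=\pi^{-m}\int_U\K_\psi\big[p_x(\cdot-J_x\Phi)\big]\,dV_n(x).
\]
\end{lem}

\begin{proof}
The field \eqref{F} is smooth and Gaussian, and its value at each point is nondegenerate. Its zeros are therefore almost surely nondegenerate, and the weighted Kac--Rice formula applies \cite[Theorems 6.2, 6.4 and Proposition 6.5]{AW}. The resulting density does not depend on the chart. We evaluate it at $x$ in the chart $\chi_x$, using \eqref{dF}.
\end{proof}

The same formula shows that $0$ is almost surely not a critical value. Since $p_x\le Ce^{-|\xi|^2/2}$, we also have
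\begin{equation}\label{crude}
\E N_q(g_n,U,I)\le C\,V_n(U)\min(1,|I|).
\end{equation}
In the tails we need a relative estimate.

\begin{lem}\label{REL}
Let $|t-1|\le n^{-1/4}$ and $\theta=n^{-1}+|t-1|$. Then
\[
\E N_q(g_n,U,tI)=\frac{\Vol(U)}V\Big(d_n\mu_q(I)\big(1+O(\theta\log n)\big)+O(1/n)\Big).
\]
\end{lem}

\begin{proof}
By \eqref{scale}, replacing $I$ by $tI$ amounts to replacing $p_x$ by $t^{2\kappa}p_x(t\,\cdot)$. This is a Gaussian density with covariance $\mathrm{Id}+O(\theta)$. On the set $|\xi|^2\le K\log n$ it equals $\gamma(\xi)(1+O(\theta\log n))$. Off this set both densities are at most $Ce^{-|\xi|^2/2}$, so they contribute $O(n^{-m-1})$ to $\K$ if $K$ is a large constant. Now apply Lemma \ref{KR} and \eqref{dn}.
\end{proof}

\subsection{Proof of Theorem \ref{MEAN}}

The jet $J_xs_n$ has the law of $\sqrt{d_n}\,\Lambda_x^{1/2}$ applied to the first $\kappa$ coordinates of a uniform unit vector in $\C^{d_n}$. Its density is therefore
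\[
p^S_x(\xi)=\frac{\Gamma(d_n)}{(\pi d_n)^\kappa\,\Gamma(d_n-\kappa)\det\Lambda_x}\Big(1-\frac Q{d_n}\Big)_+^{d_n-\kappa-1},\qquad Q=\langle\Lambda_x^{-1}\xi,\xi\rangle .
\]

We claim that Lemma \ref{KR}, with $\Phi=0$, holds for $s_n$ with $p_x^S$ in place of $p_x$. For each index $q$, both sides of the claimed formula define finite measures on $\R_+$. Take the multiplicative convolution of each with the law of $r$. The left side gives $\E N_q(g_n,U,\cdot)$, because $g_n=rs_n$ with $r$ independent of $s_n$. So does the right side, by \eqref{scale} and the identity $p_x=\E[r^{-2\kappa}p^S_x(\cdot/r)]$ between continuous functions. The Mellin transform $\E r^{2i\tau}=d_n^{-i\tau}\Gamma(d_n+i\tau)/\Gamma(d_n)$ has no real zero, so the two measures coincide.

Next,
\[
\big|(1-Q/d_n)_+^{d_n-\kappa-1}-e^{-Q}\big|\le Cd_n^{-1}e^{-2Q/3}.
\]
For $Q\le\sqrt{d_n}$ this follows by expanding the logarithm, and for larger $Q$ both terms are at most $e^{-3Q/4}$. Since $\Lambda_x=\mathrm{Id}+O(1/n)$, we get
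\[
|p_x-\gamma|+|p_x^S-\gamma|\le Cn^{-1}e^{-|\xi|^2/2}.
\]
Insert this in the Kac--Rice formula, write $y=ue^{i\vartheta}$, and integrate over $\vartheta$, $H$ and $x$. With \eqref{dn} this gives $|D_{n,q}(u)-D_q(u)|\le Cn^{-1}u(1+u)^{2m}e^{-u^2/2}$ in both ensembles. \qed

\section{Critical points in a small ball}\label{BALL}

In this section we show that the number of critical points of $g_n$ in a cell has bounded moments, and that it is essentially determined by the randomness near that cell.

\subsection{Moments}

Fix $x\in M$, let $f$ represent $g_n$ in the chart $\chi_x$, and let $F$ be given by \eqref{F}. Put
\[
A=1+\sup_{\B_4}|f|,\qquad \eta=\min\Big(1,\ \min_{|w|\le2}\max\big(|F(w)|,\,\sigma_{\min}(dF(w))\big)\Big),
\]
where $\sigma_{\min}$ is the least singular value. Then $\|F\|_{C^k(\B_3)}\le C_kA$ for each $k$, and $A$ has a Gaussian tail by \eqref{sup}.

\begin{lem}\label{ETA}
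$\PP(\eta<t)\le Ct^{1/4}$.
\end{lem}

\begin{proof}
We may assume that $t$ is small. Let $a=t^{-1/(8m)}$, and suppose that $\eta<t$ and $A\le a$. Then there are a point $|w_0|\le2$ and a unit vector $v\in\R^{2m}$ with $|F(w_0)|<t$ and $|dF(w_0)v|<t$. By Taylor's formula, $|F|\le C_1at$ on the cylinder
\[
\{w_0+\alpha v+v':\ \alpha\in\R,\ |\alpha|\le\sqrt t,\ v'\perp v,\ |v'|\le t\},
\]
which has volume $ct^{2m-1/2}$. On the other hand, by \eqref{near} the vectors $F(w)$, $w\in\B_3$, have uniformly bounded densities. So the expected volume of $\{w\in\B_3:|F(w)|\le C_1at\}$ is $O((at)^{2m})$. Markov's inequality gives $\PP(\eta<t,\,A\le a)\le Ca^{2m}t^{1/2}=Ct^{1/4}$. Finally $\PP(A>a)\le Ct^{1/4}$.
\end{proof}

\begin{lem}\label{PERT}
There is $c_0\in(0,\frac14)$ with the following property. Let $0<\epsilon\le c_0\eta/A$, $|w_0|\le2$ and $|F(w_0)|<\eta$. Let $G$ be a $C^1$ map on the ball $|w-w_0|\le2\epsilon$ with
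\[
|G(w_0)|\le\eta\epsilon/2,\qquad\|dG-dF\|\le\eta/4 .
\]
Then $G$ has exactly one zero in this ball. It is nondegenerate and lies within $2|G(w_0)|/\eta\le\epsilon$ of $w_0$. In particular, distinct zeros of $F$ in $\overline{\B}_2$ are more than $2\epsilon$ apart.
\end{lem}

\begin{proof}
By the definition of $\eta$, $\|dF(w_0)^{-1}\|\le1/\eta$. For $c_0$ small, $\|dG-dF(w_0)\|\le\eta/2$ on the ball. Thus $w\mapsto w-dF(w_0)^{-1}G(w)$ is a contraction of ratio $\frac12$, and it moves $w_0$ by at most $|G(w_0)|/\eta$. For the last statement take $G=F$.
\end{proof}

\begin{prop}\label{MOM}
The number $Z$ of zeros of $F$ in $\overline{\B}_1$ satisfies $\|Z\|_p\le C_p$ for all $p\ge1$.
\end{prop}

\begin{proof}
Fix an integer $k\ge2$ and a small constant $c_k\le c_0$. Put $\epsilon=c_k\eta/A$ and $l=c_k(\eta/A)^{2/k}$, so that $\epsilon\le l$. Cover $\overline{\B}_1$ by $O(l^{-2m})$ balls of radius $l$ with centers in $\overline{\B}_1$. Let $G$ be the Taylor polynomial of $F$ of degree $k$ at the center of one of them. On the concentric ball of radius $3l$,
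\[
\|G-F\|_{C^1}\le C_kAl^k=C_kc_k^{k-1}\eta\epsilon\le\eta\epsilon/2
\]
if $c_k$ is small enough. By Lemma \ref{PERT}, distinct zeros of $F$ in the ball of radius $l$ produce distinct nondegenerate zeros of $G$. By B\'ezout's theorem there are at most $k^{2m}$ of these. Hence $Z\le C_k(A/\eta)^{4m/k}$. If $k\ge40mp$, then
\[
\E Z^p\le C_p\,\E(A/\eta)^{1/10}\le C_p\big(\E A^{1/5}\;\E\eta^{-1/5}\big)^{1/2},
\]
which is bounded by Lemma \ref{ETA}.
\end{proof}

\subsection{Localization}

We realize the coefficients of $g_n$ as $a_j=\langle W,S_j\rangle$, where $W$ is a complex white noise on the space of all $L^2$ sections of $L^n$. Then
\begin{equation}\label{noise}
g_n(z)=d_n^{1/2}\,\langle W,K_n(\cdot,z)\rangle .
\end{equation}
The restrictions of $W$ to disjoint sets are independent. Let $\F_{i,R}$ be the $\sigma$-field generated by its restriction to $B(x_i,R)$, so that $\F_{i,0}$ is trivial.

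A family of real functions $Y_i$ of $W$, indexed by the cells, is \emph{quasi-local} if for all $p\ge2$ and $R\ge0$,
\begin{equation}\label{QL}
\|Y_i\|_p\le C_p,\qquad\|Y_i-\E(Y_i\mid\F_{i,R})\|_p\le C_pe^{-c_pR},
\end{equation}
uniformly in $n$ and $i$. Sets $U_i\subset M_i$ are \emph{regular} if, for $t\le1$, the $t$-neighborhood of $\partial U_i$ for $\dist_n$ has $V_n$-measure at most $Ct$. The cells are regular, since each is bounded by pieces of boundedly many geodesic spheres. So are $M_i\cap B(x,R)$ and $M_i\setminus B(x,R)$, uniformly in $x$ and in $1\le R\le c\sqrt n$.

\begin{prop}\label{LOC}
Let $U_i\subset M_i$ be regular. Then the family $N_q(g_n,U_i,I)$ is quasi-local, uniformly in the interval $I$. The families $X_\psi(g_n,U_i)$, for a test function $\psi$, and $T_i=d_nV^{-1}\int_{M_i}|g_n|^2dV$ are also quasi-local.
\end{prop}

\begin{proof}
Let $Y=N_q(g_n,U_i,I)$. Its moments are bounded by Proposition \ref{MOM}, so we may assume that $R$ is large. Replace $W$ outside $B(x_i,R)$ by an independent copy, and denote the resulting objects by $\tilde g_n$, $\tilde f$, $\tilde F$, $\tilde Y$. The section $\tilde g_n$ is holomorphic and has the same law as $g_n$. Since $\E(\tilde Y\mid W)=\E(Y\mid\F_{i,R})$, it suffices to bound $\|Y-\tilde Y\|_p$. By H\"older's inequality, it suffices in turn to show that $\PP(Y\neq\tilde Y)\le Ce^{-cR}$.

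By \eqref{noise} and \eqref{far}, for $z\in B(x_i,10)$,
\[
\E|g_n(z)-\tilde g_n(z)|^2=\frac{2d_n}V\int_{M\setminus B(x_i,R)}|K_n(y,z)|^2dV(y)\le Ce^{-c_1R}.
\]
Work in the chart $\chi_{x_i}$. By the mean value inequality, $\tau=\sup_{\B_4}|f-\tilde f|$ satisfies $\E\tau^2\le Ce^{-c_1R}$. Put $t=e^{-c_1R/9}$, and consider the event on which
\begin{itemize}
\item $\tau\le t^4$, $\eta\ge t$ and $A\le1/t$;
\item no critical point of $g_n$ in $B(x_i,3)$ lies within $t$ of $\partial U_i$, or has its value within $t$ of $\{0\}\cup\partial I$.
\end{itemize}
By Markov's inequality, Lemma \ref{ETA}, \eqref{sup} and \eqref{crude}, its complement has probability $O(t^{1/4})$. We show that $Y=\tilde Y$ on this event.

For $0\le\theta\le1$ let $f_\theta=f+\theta(\tilde f-f)$, and let $F_\theta$ be the corresponding map \eqref{F}. Then $\|F_\theta-F\|_{C^1(\B_3)}\le Ct^4$. Apply Lemma \ref{PERT} with $\epsilon=c_0t^2$ and $G=F_\theta$. Each zero $w_0\in\overline{\B}_2$ of $F$ continues to a continuous path $w_\theta$ of nondegenerate zeros of $F_\theta$, with $|w_\theta-w_0|\le Ct^3$, and different paths are disjoint. Conversely, let $w\in\overline{\B}_1$ be a zero of $\tilde F$. Then $|F(w)|\le Ct^4$, so the lemma, applied at $w$ with $G=F$, gives a zero of $F$ within $Ct^3$ of $w$. By uniqueness, $w$ is the endpoint of the path starting there.

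Along each path the critical value changes by at most $C(t^4+At^3)\le Ct^2<t$. So the point does not cross $\partial U_i$, and its value meets neither $0$ nor $\partial I$. The index is constant along the path, by nondegeneracy. Hence $Y=\tilde Y$.

For a test function write $\psi_q(v)=\lambda_q([0,v))$, where $\lambda_q=\psi_q(0+)\delta_0+d\psi_q$ is a finite signed measure. Then
\begin{equation}\label{layer}
X_\psi(s,U)=\sum_q\int N_q(s,U,(u,\infty))\,d\lambda_q(u),
\end{equation}
and Minkowski's inequality gives \eqref{QL}. Finally $T_i\le CA^2$ and $|T_i-\tilde T_i|\le C(A+\tau)\tau$. Thus $\E|T_i-\tilde T_i|\le Ce^{-cR}$, and H\"older's inequality gives \eqref{QL} for $T_i$.
\end{proof}

\section{Sums of quasi-local variables}

\begin{lem}\label{SUM}
Let $(Y_i)$ be quasi-local and $S=\sum_i(Y_i-\E Y_i)$.
\begin{enumerate}
\item[(a)] $|\Cov(Y_i,Y_j)|\le Ce^{-c\dist_n(x_i,x_j)}$. In particular, a sum of $l$ of the $Y_i$ has variance $O(l)$.
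\item[(b)] For $p\ge2$, $\|S\|_p\le C_p\big((\log n)^{2m+1}(\sum_i\E Y_i^2)^{1/2}+d_n^{1/p}\big)$.
\item[(c)] $\mathcal W(S)\le Cd_n(\Var S)^{-3/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $R=\frac12\dist_n(x_i,x_j)$ the fields $\F_{i,R}$ and $\F_{j,R}$ are independent. Apply \eqref{QL}.

(b) Write $S$ as the finite sum of the centered variables
\[
Z_{i,k}=\E(Y_i\mid\F_{i,k})-\E(Y_i\mid\F_{i,k-1}),\qquad k\ge1.
\]
They satisfy $\|Z_{i,k}\|_p\le C_pe^{-c_pk}$ and $\|Z_{i,k}\|_2\le\|Y_i\|_2$. For fixed $k$, the points $x_i$ can be divided into $O(k^{2m})$ classes, within each of which the balls $B(x_i,k)$ are disjoint. Within a class the $Z_{i,k}$ are independent, so Rosenthal's inequality \cite{R} applies:
\[
\Big\|\sum Z\Big\|_p\le C_p\Big(\sum\E Z^2\Big)^{1/2}+C_p\Big(\sum\E|Z|^p\Big)^{1/p}.
\]
Adding the classes, we get
\[
\Big\|\sum_iZ_{i,k}\Big\|_p\le C_pk^{2m}\Big(\min\Big\{\Big(\sum_i\E Y_i^2\Big)^{1/2},\ d_n^{1/2}e^{-ck}\Big\}+d_n^{1/p}e^{-c_pk}\Big).
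\]
Sum over $k$, using the first entry of the minimum for $k\le K\log n$ and the second for larger $k$, where $K$ is a large constant.

(c) We follow \cite{BKR}. Divide $S$ and the $Z_{i,k}$ by $\sigma=\sqrt{\Var S}$. By Stein's lemma \cite[Lemma 2.4]{CGS}, it suffices to bound $|\E[S\,G(S)-G'(S)]|$ for functions $G$ with $|G'|\le1$ and $|G''|\le2$. Attach the ball $B(x_i,k)$ to the index $\alpha=(i,k)$, and write $\alpha\sim\beta$ when the two balls meet. Put
\[
S_\alpha=\sum_{\beta\sim\alpha}Z_\beta,\qquad S_{\alpha\beta}=\sum_{\nu\sim\alpha\text{ or }\nu\sim\beta}Z_\nu .
\]
Then $Z_\alpha$ is independent of $S-S_\alpha$, the pair $(Z_\alpha,Z_\beta)$ is independent of $S-S_{\alpha\beta}$, and $\sum_{\alpha\sim\beta}\E Z_\alpha Z_\beta=1$. Hence $\E\,S\,G(S)=\sum_\alpha\E Z_\alpha(G(S)-G(S-S_\alpha))$, and Taylor's formula gives
\[
\E[S\,G(S)-G'(S)]=\sum_{\alpha\sim\beta}\Cov\big(Z_\alpha Z_\beta,\,G'(S)-G'(S-S_{\alpha\beta})\big)+O\Big(\sum_\alpha\E|Z_\alpha|S_\alpha^2\Big).
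\]
This is at most $C\sum\|Z_\alpha\|_3\|Z_\beta\|_3\|Z_\nu\|_3$ in absolute value, where the sum is over triples connected by the relation $\sim$. There are $O(d_n(k+k'+k'')^{4m})$ such triples with radii $k,k',k''$. Each contributes $O(\sigma^{-3}e^{-c(k+k'+k'')})$, so the total is $O(d_n\sigma^{-3})$.
\end{proof}

\section{Proof of Theorem \ref{LOCAL}}

Let $\nu_q(I)=\E N_q(g_n,I)$ and $\bar N_q(I)=N_q(g_n,I)-\nu_q(I)$. Put
\[
\Xi=\sup_{q,I}\frac{|\bar N_q(I)|}{(1+\nu_q(I))^{1/2}},
\]
where $I$ runs over all intervals. Because of the supremum, $\Xi$ also controls intervals that depend on $r$.

\begin{prop}\label{XI}
$\|\Xi\|_p\le C_{p,\ep}\,n^\ep$ for all $p\ge2$ and $\ep>0$.
\end{prop}

\begin{proof}
Fix $q$ and $I$, and let $Y_i=N_q(g_n,M_i,I)$. All moments of $Y_i$ are bounded, so
\[
\E Y_i^2\le n^\ep\,\E Y_i+\E[Y_i^2;\,Y_i>n^\ep]\le n^\ep\,\E Y_i+C_\ep d_n^{-1}.
\]
Lemma \ref{SUM}(b) then gives $\|\bar N_q(I)\|_p\le C_{p,\ep}(n^\ep+d_n^{1/p})(1+\nu_q(I))^{1/2}$.

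The measure $\nu_q$ has no atoms and has mass $O(d_n)$. Cut $\R_+$ into $O(d_n)$ intervals of $\nu_q$-mass at most $1$. There are $O(d_n^2)$ unions of consecutive pieces. Every interval lies between two such unions, the smaller possibly empty, whose masses differ by at most $2$. Since $N_q$ and $\nu_q$ are monotone in the interval, it follows that $\|\Xi\|_p\le C_{p,\ep}\,d_n^{2/p}(n^\ep+d_n^{1/p})$. The left side increases with $p$, and both $p$ and $\ep$ are arbitrary, so the proposition follows.
\end{proof}

To prove Theorem \ref{LOCAL} we may assume $\ep<1$. The variable
\[
T=d_nr^2=\sum_j|a_j|^2=\sum_iT_i
\]
has a Gamma distribution with mean and variance $d_n$. In particular,
\begin{equation}\label{gamma}
\|\log r\|_p\le C_pd_n^{-1/2},\qquad\Big\|\log r-\frac{T-d_n}{2d_n}\Big\|_p\le C_pd_n^{-1}.
\end{equation}
By Markov's inequality, outside an event of probability $O(n^{-p})$ we have $\Xi\le n^{\ep/2}$ and $|r-1|\le n^{\ep/4}d_n^{-1/2}$. Let $t=1$ or $t=r$. Since $\mu_q$ is a finite measure, $d_n^{1/2}\mu_q(I)\le C\sqrt{d_n\mu_q(I)}$. So Lemma \ref{REL} gives, for all $I$,
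\[
|\nu_q(tI)-d_n\mu_q(I)|\le Cn^{\ep/2}\Big(1+\sqrt{d_n\mu_q(I)}+n^{-1}d_n\mu_q(I)\Big).
\]
It also gives $\nu_q(tI)\le2d_n\mu_q(I)+1$, so that $|\bar N_q(tI)|\le Cn^{\ep/2}(1+d_n\mu_q(I))^{1/2}$. Adding these bounds proves the theorem in both ensembles, because $N_q(s_n,I)=N_q(g_n,rI)$. \qed

\section{Gaussian ensemble: Proof of Theorem \ref{GCLT}}

Let $Y_i=X_\psi(g_n,M_i)$, $X=X_\psi(g_n)=\sum_iY_i$ and $v(R)=\Var X_\psi(f_\infty,\B_R)$. In this section $R\ge1$ is fixed while $n\to\infty$, and the constants in $O(\cdot)$ do not depend on $R$.

\begin{lem}\label{BF}
$\Var X_\psi(g_n,B(x,R))\to v(R)<\infty$, uniformly in $x$.
\end{lem}

\begin{proof}
Let $x$ vary arbitrarily with $n$. By \eqref{near}, the functions representing $g_n$ in the charts $\chi_x$ converge in law to $f_\infty$, for uniform convergence on $\B_{R+2}$. By Skorokhod's theorem we may assume that the convergence is almost sure. The Kac--Rice formula shows that, almost surely, the critical points of $f_\infty$ are nondegenerate and avoid $\partial\B_R$, and their values avoid $0$ and the countably many discontinuities of $\psi$. The implicit function theorem then gives $X_\psi(g_n,B(x,R))\to X_\psi(f_\infty,\B_R)$ almost surely. The variances converge by Proposition \ref{MOM}.
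\end{proof}

Put $S_x=\sum_{i:\,x_i\in B(x,R)}Y_i$. By Lemma \ref{SUM}(a), $\Var S_x=O(R^{2m})$. The difference $X_\psi(g_n,B(x,R))-S_x$ is a sum of $O(R^{2m-1})$ terms of the form $X_\psi(g_n,M_i\cap B(x,R))$ or $-X_\psi(g_n,M_i\setminus B(x,R))$. These are quasi-local, so the difference has variance $O(R^{2m-1})$. Hence
\begin{equation}\label{Sx}
\Var S_x=v(R)+O(R^{2m-1/2})+o(1).
\end{equation}
On the other hand,
\[
\int_M\Var S_x\,dV_n(x)=\sum_{i,j}\Cov(Y_i,Y_j)\,V_n\big(B(x_i,R)\cap B(x_j,R)\big).
\]
The last volume is $|\B_R|(1+O(\dist_n(x_i,x_j)/R))+o(1)$, uniformly in $i$ and $j$. By Lemma \ref{SUM}(a), the integral equals $|\B_R|(\Var X+O(d_n/R))+o(d_n)$. We compare this with \eqref{Sx}, using $V_n(M)\sim\pi^md_n$ and $|\B_R|=\pi^mR^{2m}/m!$, and obtain
\[
\limsup_{n\to\infty}\Big|\frac{\Var X}{d_n}-\frac{m!\,v(R)}{R^{2m}}\Big|\le CR^{-1/2}.
\]
This holds for every $R\ge 1$, so $d_n^{-1}\Var X$ and $m!R^{-2m}v(R)$ converge to the same finite limit. If the limit is positive, Lemma \ref{SUM}(c) gives $\mathcal W(X)=O(d_n^{-1/2})$. \qed

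\section{Spherical ensemble: Proof of Theorem \ref{SCLT}}

We keep the notation $X=X_\psi(g_n)$. We first show that, to leading order, normalizing the section subtracts from $X$ its linear regression on $T$. We then decide when the remainder has small variance.

\subsection{Relation between spherical and Gaussian statistics}

\begin{prop}\label{LIN}
Let $b_n=\Cov(X,T)/d_n$. Then $b_n\to b(\psi)$, and
\[
\big\|X_\psi(s_n)-X+b_n(T-d_n)\big\|_2\le C_\ep\,n^\ep d_n^{1/4}.
\]
\end{prop}

\begin{proof}
Let $m_q(u)=\nu_q((u,\infty))$. By \eqref{scale}, $m_q(e^\theta u)$ is obtained from the Kac--Rice formula for $m_q(u)$ by replacing $p_x$ with $e^{2\kappa\theta}p_x(e^\theta\,\cdot)$. Differentiating this Gaussian density at $\theta=0$ gives
\begin{equation}\label{deriv}
|(u\partial_u)^jm_q(u)|\le Cd_n,\qquad j=1,2,
\end{equation}
uniformly in $u$. By \eqref{layer}, the function
\[
\mathcal M(\theta)=\E X_\psi(e^{-\theta}g_n)=\sum_q\int m_q(e^\theta u)\,d\lambda_q(u)
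\]
therefore satisfies $|\mathcal M''|\le Cd_n$ on $\R$.

We compute $\mathcal M'(0)$ in two ways. By Theorem \ref{MEAN}, it equals $-2d_n(b(\psi)+O(1/n))$. On the other hand, the law of $e^{-\theta}g_n$ has density $\exp(2d_n\theta-(e^{2\theta}-1)T)$ with respect to that of $g_n$. So $\mathcal M'(0)=-2\Cov(X,T)=-2d_nb_n$. Thus $b_n\to b(\psi)$.

Since $N_q(s_n,I)=N_q(g_n,rI)$, formula \eqref{layer} also gives
\[
X_\psi(s_n)-X=\mathcal M(\log r)-\mathcal M(0)+\sum_q\int\big(\bar N_q((ru,\infty))-\bar N_q((u,\infty))\big)\,d\lambda_q(u).
\]
By Taylor's formula and \eqref{gamma}, $\mathcal M(\log r)-\mathcal M(0)+b_n(T-d_n)$ is bounded in $L^2$. By \eqref{deriv}, the interval between $u$ and $ru$ has $\nu_q$-mass at most $Cd_n|\log r|$. So the last sum is at most $C\,\Xi\,(1+d_n|\log r|)^{1/2}$ in absolute value. Its $L^2$ norm is $O(n^\ep d_n^{1/4})$, by Proposition \ref{XI} and \eqref{gamma}.
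\end{proof}

Since $\Var T=d_n$, Theorem \ref{GCLT} gives
\begin{equation}\label{resid}
d_n^{-1}\Var(X-b_nT)=d_n^{-1}\Var X-b_n^2\longrightarrow\sigma_S^2(\psi).
\end{equation}
Together with Proposition \ref{LIN}, this proves (i). Moreover $X-b_nT$ is the sum of the quasi-local family $Y_i-b_nT_i$. If $\sigma_S^2(\psi)>0$, Lemma \ref{SUM}(c) gives $\mathcal W(X-b_nT)=O(d_n^{-1/2})$. The standardizations of $X-b_nT$ and $X_\psi(s_n)$ then differ by $O(n^\ep d_n^{-1/4})$ in $L^2$. So (iii) will follow from (ii).

If $\psi_q\equiv(-1)^qc$, then $X_\psi$ is deterministic by \eqref{chern}, and both variances vanish. Also $0\le\sigma_S^2\le\sigma_G^2$. It therefore remains to show that $\sigma_S^2(\psi)=0$ forces $\psi$ to have this form. \emph{For the rest of this section assume that $\sigma_S^2(\psi)=0$.}

\subsection{An identity forced by zero variance}

Define
\[
\rho(\xi)=\K_\psi[\gamma(\cdot-\xi)],\qquad\xi\in\mathcal J .
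\]
This is the convolution of $\gamma$ with the tempered measure $\pi^m\Psi(y,H)\,\delta_0(\zeta)$. It is real analytic. It is invariant under $\xi\mapsto e^{i\theta}\xi$, and under the action $(y,\zeta,H)\mapsto(y,\Theta\zeta,\Theta H\Theta^T)$ of unitary matrices $\Theta$.

For $\xi\in\mathcal J$ let $\Delta_\xi$ be the constant coefficient operator
\[
\Delta_\xi\rho=\partial_t\partial_{\bar t}\big|_{t=0}\,\rho(\cdot+t\xi),\qquad t\in\C .
\]
In orthonormal coordinates, $\Delta_\xi=\sum\xi_\alpha\bar\xi_\beta\,\partial_\alpha\bar\partial_\beta$. For $v\in\C^m$ put
\[
\jj(v)=e^{-|v|^2/2}\,(1,\ \bar v,\ \bar v\bar v^T)\in\mathcal J .
\]
This is the jet at $0$ of $w\mapsto e^{w\cdot\bar v-|v|^2/2}$. Its orthonormal coordinates are $e^{-|v|^2/2}\bar v^\alpha/\sqrt{\alpha!}$, $|\alpha|\le2$.

\begin{lem}\label{NULL}
For all $k\ge2$ and $v_1,\dots,v_k\in\C^m$,
\begin{equation}\label{null}
\int_{\C^m}\Delta_{\jj(v_1-w)}\cdots\Delta_{\jj(v_k-w)}\rho(0)\,dw=0 .
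\end{equation}
\end{lem}

\begin{proof}
Denote the integral by $\mathcal I$. For $x\in M$ let $z_l=\chi_x(v_l)$, and identify the fiber of $L^n$ at $z_l$ with $\C$ by a unit vector. Let $\Phi_l=K_n(\cdot,z_l)\in H^0(M,L^n)$. The law of $g_n+\sum t_l\Phi_l$ has density
\[
\exp\big(2\operatorname{Re}\mathcal L-\E|\mathcal L|^2\big),\qquad\mathcal L=\sum_l\bar t_l\,g_n(z_l),
\]
with respect to that of $g_n$. Applying $\prod_l\partial_{t_l}\partial_{\bar t_l}$ at $t=0$ to this density gives the Wick product
\[
P_x=\;:\!|g_n(z_1)|^2\cdots|g_n(z_k)|^2\!:\;.
\]
Differentiating the formula of Lemma \ref{KR} in the same way, we obtain
\[
\E[XP_x]=\pi^{-m}\int_M\Delta_{J_z\Phi_1}\cdots\Delta_{J_z\Phi_k}\rho_z(0)\,dV_n(z),\qquad\rho_z(\xi)=\K_\psi[p_z(\cdot-\xi)].
\]

We pass to the limit in this integral. Each derivative of $\rho_z$ at $0$ tends to that of $\rho$, uniformly in $z$. By \eqref{far} and Cauchy's estimates, $|J_z\Phi_l|\le Ce^{-c\dist_n(z,x)}$. If $z=\chi_x(w)$ with $w$ bounded, then $\chi_z^{-1}(z_l)=\Theta(v_l-w)+o(1)$, where $\Theta$ is unitary and does not depend on $l$. By \eqref{near}, $J_z\Phi_l$ then equals $\jj(\Theta(v_l-w))+o(1)$ up to a scalar of modulus one. This scalar does not affect $\Delta_{J_z\Phi_l}$, and $\Theta$ drops out by the invariance of $\rho$. Dominated convergence gives $\E[XP_x]\to\pi^{-m}\mathcal I$, uniformly in $x$.

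Let $P=\sum_iP_{x_i}$. By Wick's formula, $\E[P_xP_{x'}]$ is a finite sum of products of covariances between points near $x$ and points near $x'$. So \eqref{far} gives $\E P^2=O(d_n)$. Also $P$ lies in the Wiener chaos of order $2k\ge4$, so it is orthogonal to the constants and to $T$. By \eqref{resid} and our assumption,
\[
|\E[XP]|=|\Cov(X-b_nT,P)|=o(d_n^{1/2})\,O(d_n^{1/2})=o(d_n).
\]
The number of points $x_i$ is comparable to $d_n$, so $\mathcal I=0$.
\end{proof}

\subsection{Consecutive indices}

\begin{lem}\label{FOLD}
$\psi_{q+1}=-\psi_q$ for $m\le q<2m$.
\end{lem}

\begin{proof}
Let $e_1$ be the first basis vector of $\C^m$, and let $\ee=(0,0,e_1e_1^T)\in\mathcal J$. In \eqref{null} take $v_1=v+te_1$ and $v_2=v-te_1$, with $t$ real. Then $|v_1-w|^2+|v_2-w|^2=2|v-w|^2+2t^2$, so the left side of \eqref{null} is $e^{-2t^2}$ times a polynomial in $t$. Its coefficient of $t^8$ must vanish:
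\[
\int_{\C^m}e^{-2|v-w|^2}\,\Delta_{\jj(v_3-w)}\cdots\Delta_{\jj(v_k-w)}\Delta_\ee^2\rho(0)\,dw=0\qquad\text{for all }v .
\]
Convolution with a Gaussian is injective on tempered distributions. Hence
\[
\Delta_{\jj(v_3)}\cdots\Delta_{\jj(v_k)}\Delta_\ee^2\rho(0)=0
\]
for all $k\ge2$ and all $v_3,\dots,v_k$.

The monomials $\bar v^\alpha v^\beta$ are linearly independent, so the operators $\Delta_{\jj(v)}$ span all the operators $\partial_\alpha\bar\partial_\beta$. Therefore every Taylor coefficient of $\Delta_\ee^2\rho$ at $0$ with equal degrees in $\xi$ and $\bar\xi$ vanishes. The other coefficients vanish by invariance under $\xi\mapsto e^{i\theta}\xi$. Thus $\Delta_\ee^2\rho\equiv0$. Using injectivity of Gaussian convolution again, we get
\begin{equation}\label{biharm}
\big(\partial_{H_{11}}\partial_{\bar H_{11}}\big)^2\Psi=0
\end{equation}
in the sense of distributions in $(y,H)$.

Let $u>0$ be a point of continuity of all the $\psi_q$. The function $\Psi$ is locally bounded. It is continuous at every point $(u,H)$, because the determinant vanishes wherever the index changes. Testing \eqref{biharm} against an approximate identity in the variables other than $H_{11}$, we may therefore restrict it to the complex line
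\[
y=u,\qquad H=\operatorname{diag}(\tau,\sigma_2,\dots,\sigma_m),\qquad\tau\in\C .
\]
Choose positive $\sigma_j\neq u$ so that exactly $q-m$ of them are smaller than $u$. Up to a positive factor, the restriction of $\Psi$ is
\[
\psi_{q+1}(u)\,(u^2-|\tau|^2)\ \text{ for }|\tau|<u,\qquad\psi_q(u)\,(|\tau|^2-u^2)\ \text{ for }|\tau|\ge u .
\]
It is biharmonic, hence smooth. Matching the radial derivatives at $|\tau|=u$ gives $\psi_{q+1}(u)=-\psi_q(u)$. By left continuity this holds for all $u>0$.
\end{proof}

\subsection{Completion of the proof}

By Lemma \ref{FOLD}, $\psi_q=(-1)^q\vartheta$ for a single function $\vartheta$ of bounded variation. We must show that $\vartheta$ is constant.

Orthogonality of monomials gives $\pi^{-m}\int\Delta_{\jj(v)}\,dv=\Delta$, where $\Delta=\sum_\alpha\partial_\alpha\bar\partial_\alpha$. Put $v_1=0$ in \eqref{null} and integrate over $v_2,\dots,v_k$. The result is $\Delta^k\rho(0)=0$ for all $k\ge2$. The densities $\gamma_t(\xi)=t^{-\kappa}\gamma(\xi/\sqrt t)$ satisfy $\partial_t\gamma_t=\Delta\gamma_t$. So $\Delta^k\rho(0)$ is the $k$th derivative at $t=1$ of the real analytic function $t\mapsto\K_\psi[\gamma_t]$, which must then be affine on $\R_+$. By \eqref{scale},
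\[
\K_\psi[\gamma_t]=\int_0^\infty\vartheta(\sqrt t\,u)\,\mathcal D(u)\,du,\qquad
\mathcal D(u)=\sum_q(-1)^qD_q(u)=2ue^{-u^2}\,\E\det(u^2-HH^*).
\]
This is bounded in $t$, so it is constant.

In logarithmic variables the last integral is a convolution. Differentiating it and taking Fourier transforms, we find
\[
\int_0^\infty u^{-i\tau}d\vartheta(u)\cdot\int_0^\infty u^{i\tau}\mathcal D(u)\,du=0\qquad\text{for all }\tau\in\R .
\]
The function $\mathcal D$ is a nonzero polynomial times $e^{-u^2}$. So the second factor is real analytic in $\tau$ and not identically zero. The first factor is continuous, so it vanishes identically, and $d\vartheta=0$. This proves (ii) and completes the proof of Theorem \ref{SCLT}. \qed

\section{The highest critical values: Proof of Theorem \ref{POISSON}}\label{TOP}

\subsection{Pairs of high critical points}

\begin{lem}\label{PAIR}
There is $c>0$ with the following property. For all $u\ge1$ and all $i,j$, possibly equal, the probability that $g_n$ has distinct critical points $z\in M_i$ and $z'\in M_j$, both with value at least $u$, is at most $Ce^{-(1+c)u^2}$.
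\end{lem}

\begin{proof}
By \eqref{sup} there is $K$ such that $\sup_{B(x_i,10)}|g_n|\le Ku$ outside an event of probability $Ce^{-2u^2}$. We discard that event. Let $\delta>0$ be a small constant.

Suppose first that $\dist_n(z,z')\le\delta$, and write $J_zg_n=(y,0,H)$. In the chart $\chi_z$, the map $F$ vanishes at $0$ and at a point $w$ with $0<|w|\le2\delta$, and $\|F\|_{C^2(\B_3)}\le CKu$. Put $v=w/|w|$. By Taylor's formula and \eqref{dF}, $|Hv-y\bar v|\le CK\delta u$. Fix $\delta$ so that this is at most $u/2$. Since $|y|\ge u$, we get $|Hv|\ge u/2$, and therefore
\[
|J_zg_n|^2\ge\tfrac98u^2 .
\]
Now $\sup_{z\in M_i}|J_zg_n|$ is the supremum of the real Gaussian process $\operatorname{Re}\langle J_zg_n,\xi\rangle$ over $z\in M_i$ and $|\xi|=1$. Its variances are at most $\frac12+O(1/n)$. The supremum has bounded mean, by \eqref{sup} and Cauchy's estimates. By the Borell--TIS inequality this case has probability at most $Ce^{-17u^2/16}$.

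Suppose next that $\dist_n(z,z')>\delta$. For such pairs, \eqref{near} and \eqref{far} give $|K_n(z,z')|\le e^{-\delta^2/2}+o(1)$. Consider the supremum of $|g_n(z)|+|g_n(z')|$ over all such pairs in $M_i\times M_j$. It is the supremum of the real Gaussian variables $\operatorname{Re}(\theta\,g_n(z)+\theta'g_n(z'))$, where $\theta$ and $\theta'$ are unit covectors. Their variances are at most $1+e^{-\delta^2/2}+o(1)\le2-c'$ for some $c'>0$, and the supremum has bounded mean. By the Borell--TIS inequality it reaches $2u$ with probability at most $Ce^{-(1+c)u^2}$.
\end{proof}

\subsection{Poisson convergence}

Let $\Pi_n$ be the point process of Theorem \ref{POISSON} for the section $g_n$, and let $\Lambda=V^{-1}dV\otimes e^{-t}dt$. Dominated convergence in \eqref{Dq} shows that, as $u\to\infty$, $D_{2m}(u)\sim2u^{2m+1}e^{-u^2}$ and $D_q(u)=o(D_{2m}(u))$ for $q<2m$. Hence
\[
d_n\,\mu_{2m}\big((\sqrt{\ell_n+t},\infty)\big)\sim d_n\,\ell_n^m\,e^{-\ell_n-t}\longrightarrow e^{-t},
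\]
and the corresponding limit for $q<2m$ is $0$. By Lemma \ref{REL}, the expected number of critical points of index $q<2m$ with $|g_n|^2>\ell_n+t$ tends to $0$. This proves the statement about local maxima.

Let $\mathcal R$ be a finite union of rectangles $U\times(t,t']$, with $\Vol(\partial U)=0$ and $-\infty<t<t'\le\infty$. Lemma \ref{REL} also gives $\E\,\Pi_n(\mathcal R)\to\Lambda(\mathcal R)$. By Kallenberg's criterion \cite[Theorem 4.7]{K}, Poisson convergence follows if in addition
\begin{equation}\label{void}
\PP(\Pi_n(\mathcal R)=0)\to e^{-\Lambda(\mathcal R)}
\end{equation}
for every such $\mathcal R$.

Put $Y_i=\Pi_n(M_i\times\{t:(x_i,t)\in\mathcal R\})$. The cells meeting the boundaries of the sets $U$, or within distance $\dist_n\le1$ of them, have total volume $o(1)$. So Lemma \ref{REL} gives $\E|\Pi_n(\mathcal R)-\sum_iY_i|\to0$, as well as $\E Y_i=O(1/d_n)$. The family $(Y_i)$ is quasi-local by Proposition \ref{LOC}. For large $n$ every critical value counted by the $Y_i$ exceeds $\sqrt{\log d_n}$, so Lemma \ref{PAIR} gives
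\[
\PP(Y_i\ge2)\le Cd_n^{-1-c},\qquad\PP(Y_i\ge1,\ Y_j\ge1)\le Cd_n^{-1-c}\quad(i\ne j).
\]
By H\"older's inequality with a large exponent $p$,
\[
0\le\E Y_i-\PP(Y_i\ge1)\le\|Y_i\|_p\,\PP(Y_i\ge2)^{1-1/p}=o(1/d_n).
\]
Hence $\sum_i\PP(Y_i\ge1)\to\Lambda(\mathcal R)$.

Let $R=K\log n$, and let $I_i$ be the indicator of the event $\E(Y_i\mid\F_{i,R})>\frac12$. Since $Y_i$ is a nonnegative integer, \eqref{QL} gives $\PP(I_i\neq\mathbf 1_{\{Y_i\ge1\}})\le d_n^{-3}$ if the constant $K$ is large. Write $i\sim j$ when $\dist_n(x_i,x_j)<2R$. Then $I_i$ is independent of the family $\{I_j:j\not\sim i\}$. In this situation the Chen--Stein bound \cite[Theorem 1]{AGG} states that
\[
\Big|\PP\Big(\sum_iI_i=0\Big)-\exp\Big(-\sum_i\E I_i\Big)\Big|\le\sum_{i\sim j}\E I_i\,\E I_j+\sum_{i\sim j,\ i\ne j}\E I_iI_j .
\]
The right side is $O(d_nR^{2m}(d_n^{-2}+d_n^{-1-c}))$, which tends to $0$. This proves \eqref{void}. The maximum of $|g_n|$ is attained at a critical point, so the choice $\mathcal R=M\times(t,\infty]$ gives the Gumbel law.

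\subsection{The spherical ensemble}

The sections $s_n$ and $g_n$ have the same critical points with the same indices, and
\[
|s_n|^2-\ell_n=r^{-2}\big(|g_n|^2-\ell_n\big)+(r^{-2}-1)\,\ell_n .
\]
By \eqref{gamma}, $r\to1$ and $(r^{-2}-1)\ell_n\to0$ in probability. The point process of $s_n$ is thus the image of $\Pi_n$ under an affine change of the height variable which tends to the identity in probability. All the conclusions therefore hold for $s_n$. \qed

\begin{thebibliography}{FHKR}

\bibitem[AT]{AT} R. Adler and J. Taylor, \emph{Random fields and geometry}, Springer, New York, 2007.

\bibitem[AGLS]{AGLS} M. Ancona, L. Gass, T. Letendre and M. Stecconi, Zeros and critical points of Gaussian fields: cumulants asymptotics and limit theorems, arXiv:2501.10226.

\bibitem[AGG]{AGG} R. Arratia, L. Goldstein and L. Gordon, Two moments suffice for Poisson approximations: the Chen--Stein method, Ann. Probab. 17 (1989), 9--25.

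\bibitem[ADD]{ADD} J.-M. Aza\"{\i}s, F. Dalmao and C. Delmas, Multivariable CLT for critical points, arXiv:2401.09117.

\bibitem[AW]{AW} J.-M. Aza\"{\i}s and M. Wschebor, \emph{Level sets and extrema of random processes and fields}, Wiley, 2009.

\bibitem[B]{B} J. Baber, Scaled correlations of critical points of random sections on Riemann surfaces, J. Stat. Phys. 148 (2012), 250--279.

\bibitem[BKR]{BKR} A. D. Barbour, M. Karo\'nski and A. Ruci\'nski, A central limit theorem for decomposable random variables with applications to random graphs, J. Combin. Theory Ser. B 47 (1989), 125--145.

\bibitem[BH]{BH} D. Beliaev and A. Hegde, High local maxima of stationary smooth Gaussian fields, arXiv:2602.20434.

\bibitem[BMM]{BMM} D. Beliaev, M. McAuley and S. Muirhead, A central limit theorem for the number of excursion set components of Gaussian fields, Ann. Probab. 52 (2024), 882--922.

\bibitem[BBS]{BBS} R. Berman, B. Berndtsson and J. Sj\"ostrand, A direct approach to Bergman kernel asymptotics for positive line bundles, Ark. Mat. 46 (2008), 197--217.

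\bibitem[CGS]{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao, \emph{Normal approximation by Stein's method}, Springer, 2011.

\bibitem[DSZ1]{DSZ1} M. R. Douglas, B. Shiffman and S. Zelditch, Critical points and supersymmetric vacua I, Comm. Math. Phys. 252 (2004), 325--358.

\bibitem[DSZ2]{DSZ2} M. R. Douglas, B. Shiffman and S. Zelditch, Critical points and supersymmetric vacua II: asymptotics and extremal metrics, J. Differential Geom. 72 (2006), 381--427.

\bibitem[FHKR]{FHKR} N. Feldheim, A. Haimi, G. Koliander and J. L. Romero, Hyperuniformity and non-hyperuniformity of zeros of Gaussian Weyl--Heisenberg functions, arXiv:2406.20003.

\bibitem[FZ1]{FZ1} R. Feng and S. Zelditch, Critical values of random analytic functions on complex manifolds, Indiana Univ. Math. J. 63 (2014), 651--686; arXiv:1212.4762.

\bibitem[FZ2]{FZ2} R. Feng and S. Zelditch, Median and mean of the supremum of $L^2$ normalized random holomorphic fields, arXiv:1303.4096.

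\bibitem[FZ3]{FZ3} R. Feng and S. Zelditch, Critical values of fixed Morse index of random analytic functions on Riemann surfaces, arXiv:1503.08892.

\bibitem[G]{G} B. Guo, Central limit theorems for common zeros via Bergman kernels, arXiv:2603.04588.

\bibitem[HL]{HL} C. Hirsch and R. Lachi\`eze-Rey, Functional central limit theorem for topological functionals of Gaussian critical points, arXiv:2411.11429.

\bibitem[K]{K} O. Kallenberg, \emph{Random measures}, 3rd ed., Akademie-Verlag and Academic Press, 1983.

\bibitem[LS]{LS} Z. Lu and B. Shiffman, Asymptotic expansion of the off-diagonal Bergman kernel on compact K\"ahler manifolds, J. Geom. Anal. 25 (2015), 761--782.

\bibitem[MM]{MM} X. Ma and G. Marinescu, Exponential estimate for the asymptotics of Bergman kernels, Math. Ann. 362 (2015), 1327--1347.

\bibitem[NS]{NS} F. Nazarov and M. Sodin, Asymptotic laws for the spatial distribution and the number of connected components of zero sets of Gaussian random functions, J. Math. Phys. Anal. Geom. 12 (2016), 205--278.

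\bibitem[P]{P} V. I. Piterbarg, \emph{Asymptotic methods in the theory of Gaussian processes and fields}, Transl. Math. Monogr. 148, Amer. Math. Soc., 1996.

\bibitem[R]{R} H. P. Rosenthal, On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables, Israel J. Math. 8 (1970), 273--303.

\bibitem[Su]{Su} J. Sun, Expected Euler characteristic of excursion sets of random holomorphic sections on complex manifolds, arXiv:1103.4598.

\bibitem[Y]{Y} Y. Yomdin, Global bounds for the Betti numbers of regular fibers of differentiable mappings, Topology 24 (1985), 145--152.

\end{thebibliography}
\end{document}
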